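\documentclass{article}

\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{{\sc #1.} }{\hfill $\Box$}

\begin{document}

\title{On a calculus proof that H\"{o}lder curves\\ are integral flat chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Giaquinta, Gubinelli and Tortorelli proved that for a curve of
H\"{o}lder exponent $\gamma>1/2$: a) the surface swept out by its
mollifications is an integer multiplicity rectifiable current; b) line
integrals along the mollifications converge; c) the limit is an integral flat
chain, given by an explicit formula. We prove all three statements by
calculus. The geometric measure theory in the argument is replaced by a count
of the rank of the equation for the double points of the surface.
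\end{abstract}

\section{Introduction}

This note concerns the main theorem of \cite{FGGT}, which gives a geometric
meaning to integration along irregular paths, such as those of fractional
Brownian motion with Hurst parameter larger than $1/2$. Mollify a curve
$(X_t)$ at scale $\alpha$ and regard the result as a surface
$f(t,\alpha)=X_{t,\alpha}$. Two questions arise:

\medskip

i) do the line integrals along $f(\cdot,\alpha)$ converge as
$\alpha\rightarrow0$?

\medskip

ii) is $f$ an integer multiplicity rectifiable current?

\medskip

\noindent For $\gamma$-H\"{o}lder curves with $\gamma>1/2$ both answers are
positive, and so the curve defines an integral flat chain.

Question i) is settled by a bound on $Df$ and Stokes' formula, and here we
follow \cite{FGGT}. The integral itself goes back to Young \cite{Young}. The
same device of extension and integration by parts is used for Jacobians of
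H\"{o}lder maps by Brezis and Nguyen \cite{BN} and by Haj\l{}asz, Mirra and
Schikorra \cite{HMS}.

The work lies in question ii), because $f$ may degenerate, overlaps itself,
and is in general not Lipschitz near $\alpha=0$. In \cite{FGGT} the domain is
exhausted by strips. The Lipschitz area formula and a density theorem are
applied on each strip. Then tangent planes, orientations and multiplicities
are shown to stabilize, and one passes to the limit. The shortest alternative
we know is to quote that rectifiable currents are preserved by Lipschitz maps
and by limits in mass (\cite[4.1.24--4.1.30]{Fed}, \cite[\S 27]{Simon}). This
moves the difficulty into those two theorems, which rest on the
differentiation of Lipschitz maps and on the theory of approximate tangent
planes. One may also fill the curve with dyadic triangles, a well known
construction, or use the push-forward of currents by H\"{o}lder maps developed
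by Z\"{u}st \cite{Z1}, \cite{Z2} and Bouafia \cite{Bou}. These methods produce
a flat chain, but they do not answer ii), which concerns a prescribed surface.

Our proof rests on the following observation:
\begin{equation*}
\begin{array}{c}
\text{where two sheets have different tangent planes, the equation}\\
f(p)=f(q)\text{ has four unknowns and rank at least three.}
\end{array}
\end{equation*}
Such double points therefore lie on countably many curves and have no area.
Everywhere else the sheets add up with signs, which gives the integer
multiplicity on the whole surface at once. No exhaustion, limit of currents,
Rademacher theorem or density theorem is needed. We use only the implicit
function theorem, the formula for integrating over an embedded $C^1$
submanifold, and dominated convergence.

We claim the simplification and not its ingredients. Lemma~\ref{lem} below is
a case of the classical push-forward formula, with its multiplicity given by a
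sum of signs. Counting the dimension of double points is standard since
Whitney \cite{Whitney}, and it is folklore that the implicit function theorem
makes two $C^1$ submanifolds of equal dimension tangent at almost every common
point. Everything we need from this circle of ideas is proved here.

\section{Preliminaries on currents}

\subsection{Rectifiable currents and flat chains}

We write $\langle\cdot,\cdot\rangle$ for the duality between $k$-covectors and
$k$-vectors of $\mathbb{R}^d$, $|\cdot|$ for the Euclidean norm, and
$\mathcal{H}^k$ for the Hausdorff measure. A $k$-current is \textit{integer
multiplicity (i.m.) rectifiable} if it has the form
\begin{equation}
\psi\mapsto\int_{\mathcal{M}}\langle\psi,\xi\rangle\,\theta\,d\mathcal{H}^k,
\label{def}
\end{equation}
where:
\begin{itemize}
\item $\mathcal{M}$ is a Borel set with $\mathcal{H}^k(\mathcal{M})<\infty$,
covered up to a null set by countably many $k$-dimensional $C^1$ submanifolds
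$\Sigma_i$;
\item $\xi$ is a Borel field of unit $k$-vectors which orients $T_x\Sigma_i$
at $\mathcal{H}^k$-a.e. $x\in\mathcal{M}\cap\Sigma_i$, for every $i$;
\item $\theta$ is integer valued and $\mathcal{H}^k$-integrable on
$\mathcal{M}$.
\end{itemize}
This is the notion used in \cite{FGGT}, stated in terms of $C^1$ pieces: the
tangent space $T_x\mathcal{M}$ is $T_x\Sigma_i$ at almost every point of
$\mathcal{M}\cap\Sigma_i$ (see \cite[\S 11]{Simon} for the equivalent
descriptions).

The boundary of a current is defined by
$\partial\mathcal{T}(\varphi)=\mathcal{T}(d\varphi)$. An \textit{integral flat
chain} of degree one is a current $\partial\mathcal{T}+R$, where $\mathcal{T}$
and $R$ are i.m. rectifiable of dimensions $2$ and $1$.

\subsection{$C^1$ maps of finite area define rectifiable currents}

The next lemma will be used with $k=2$ for the surface, and with $k=1$ for its
three regular sides.

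\begin{lemma}
\label{lem}
Let $\Omega\subset\mathbb{R}^k$ be open and let
$g:\Omega\rightarrow\mathbb{R}^d$ be a $C^1$ map such that
$\zeta=\partial_1g\wedge\dots\wedge\partial_kg$ is integrable. Then
\begin{equation*}
\psi\mapsto\int_\Omega\langle\psi(g(p)),\zeta(p)\rangle\,dp
\end{equation*}
is an i.m. rectifiable $k$-current, and the representation (\ref{def}) holds
for all bounded continuous $k$-forms $\psi$.
\end{lemma}

\begin{proof}
The set $\{\zeta=0\}$ is closed in $\Omega$ and contributes nothing. We remove
it, so that $g$ is an immersion, and set $\tau=\zeta/|\zeta|$.

\textbf{Step 1} (crossings have no area). Let
\begin{equation*}
Z=\{(p,q)\in\Omega\times\Omega:\ g(p)=g(q),\ \tau(p)\neq\pm\tau(q)\}.
\end{equation*}
At a point of $Z$, the range of the differential of $(p,q)\mapsto g(p)-g(q)$
is the sum of two distinct $k$-planes. Hence some $k+1$ components of this map
have independent differentials. By the implicit function theorem, near that
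point $Z$ is contained in a $C^1$ submanifold of dimension $2k-(k+1)=k-1$.
Countably many such submanifolds cover $Z$, and their images under the $C^1$
map $(p,q)\mapsto g(p)$ are $\mathcal{H}^k$-null. Thus, for
$\mathcal{H}^k$-a.e. $x$, the $k$-vectors $\tau(p)$ with $g(p)=x$ all agree up
to sign.

\textbf{Step 2} (adding the sheets). Cover $\Omega$ by open balls
$B_1,B_2,\dots\subset\Omega$ on each of which $g$ is an embedding. The
submanifold $\Sigma_i=g(B_i)$ is oriented by
$\tau_i=\tau\circ(g|_{B_i})^{-1}$. Let $\mathcal{M}_i$ be the Borel set
$g(B_i\setminus\bigcup_{j<i}B_j)$. Changing variables on each $\Sigma_i$ and
summing, we get
\begin{equation}
\sum_i\mathcal{H}^k(\mathcal{M}_i)=\int_\Omega|\zeta|\,dp<\infty,\qquad
\int_\Omega\langle\psi(g),\zeta\rangle\,dp
=\sum_i\int_{\mathcal{M}_i}\langle\psi,\tau_i\rangle\,d\mathcal{H}^k.
\label{sheets}
\end{equation}
So $\mathcal{M}=\bigcup_i\mathcal{M}_i$ has finite measure and
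$\sum_i1_{\mathcal{M}_i}$ is integrable. For $x\in\mathcal{M}$ put
$\xi(x)=\tau_j(x)$, where $j$ is the first index with $x\in\mathcal{M}_j$. By
Step 1, $\tau_i=\sigma_i\xi$ a.e. on $\Sigma_i$, with a Borel sign
$\sigma_i=\pm1$. The function $\theta=\sum_i\sigma_i1_{\mathcal{M}_i}$ is then
integrable and a.e. integer valued, and the last sum in (\ref{sheets}) equals
$\int_{\mathcal{M}}\langle\psi,\xi\rangle\,\theta\,d\mathcal{H}^k$.
\end{proof}

\section{Curves of H\"{o}lder exponent above $1/2$ are integral flat chains}

Let $(X_t)_{t\in[0,T]}$ be a $\gamma$-H\"{o}lder curve in $\mathbb{R}^d$, with
$1/2<\gamma\leq1$. Take any $\gamma$-H\"{o}lder extension to $[-1,T+1]$ and
continue it by constants to $\mathbb{R}$. We still call it $X$, and denote its
H\"{o}lder constant by $H$. Let $\eta\geq0$ be supported in $[-1,1]$, with
$\int\eta=1$ and with finite total variation $V$ on $\mathbb{R}$. This
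includes the piecewise $C^1$ kernels of \cite{FGGT}. Set
\begin{equation*}
f(t,\alpha)=X_{t,\alpha}=\int\eta(r)\,X_{t-\alpha r}\,dr\quad(\alpha>0),
\qquad A=[0,T]\times(0,1].
\end{equation*}

The map $f$ is bounded. If $Y$ is a primitive of $X$, integration by parts
gives $f(t,\alpha)=\alpha^{-1}\int Y_{t-\alpha r}\,d\eta(r)$. Since $Y$ is
$C^1$, so is $f$ on $\mathbb{R}\times(0,\infty)$, and
\begin{equation*}
\alpha\,\partial_tf=\int X_{t-\alpha r}\,d\eta(r),\qquad
\alpha\,\partial_\alpha f=-f-\int r\,X_{t-\alpha r}\,d\eta(r).
\end{equation*}
Adding a constant to $X$ does not change $Df$. To estimate $Df$ at a given
point $(t,\alpha)$ we may therefore suppose that $X_t=0$. Then
$|X_{t-\alpha r}|\leq H\alpha^\gamma$ for $|r|\leq1$, whence
\begin{equation}
|\partial_tf|,\ |\partial_\alpha f|\leq K\alpha^{\gamma-1},\qquad K=H(1+V).
\label{bound}
\end{equation}

We can now state and prove the theorem of \cite{FGGT}.

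\begin{theorem}
\label{main}
For every such curve, extension and kernel:

a) the formula
\begin{equation*}
\mathcal{T}(\psi)=\int_A\langle\psi(f),\partial_tf\wedge\partial_\alpha f\rangle
\,dt\,d\alpha,
\end{equation*}
in which $\psi$ is any continuous $2$-form on $\mathbb{R}^d$, defines an i.m.
rectifiable $2$-current;

b) for every $1$-form $\varphi$ of class $C^1$, the Riemann integrals
\begin{equation*}
S_\varepsilon(\varphi)=\int_0^T\langle\varphi(f),\partial_tf\rangle
(t,\varepsilon)\,dt
\end{equation*}
have a limit as $\varepsilon\rightarrow0$, written
$S(\varphi)=\int_0^T\langle\varphi(X_t),\circ\,dX_t\rangle$;

c) $S$ is an integral flat chain of degree one. Precisely, for all such
$\varphi$ we have $S(\varphi)=\mathcal{T}(d\varphi)+R(\varphi)$, where $R$ is
the i.m. rectifiable $1$-current
\begin{equation*}
R(\varphi)=S_1(\varphi)
-\int_0^1\langle\varphi(f),\partial_\alpha f\rangle(T,\alpha)\,d\alpha
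+\int_0^1\langle\varphi(f),\partial_\alpha f\rangle(0,\alpha)\,d\alpha.
\end{equation*}
\end{theorem}

\begin{proof}
Since $f$ is bounded, we may cut off $\psi$ and $\varphi$ outside a large
ball.

\textbf{Step 1} ($\mathcal{T}$ and $R$ are i.m. rectifiable). By (\ref{bound}),
$|\partial_tf\wedge\partial_\alpha f|\leq K^2\alpha^{2\gamma-2}$, which is
integrable on $A$ because $\gamma>1/2$. Lemma~\ref{lem}, applied to $f$ on the
interior of $A$, gives a). Next, $R$ is the current of the map $g$ given by
\begin{equation*}
f(0,1+s)\ \text{on }(-1,0),\qquad f(s,1)\ \text{on }(0,T),\qquad
f(T,T+1-s)\ \text{on }(T,T+1).
\end{equation*}
Its derivative is integrable by (\ref{bound}), so Lemma~\ref{lem} applies
again.

\textbf{Step 2} (Stokes' formula and conclusion). For a smooth map
$h(t,\alpha)$ the chain rule gives
\begin{equation*}
\partial_t\langle\varphi(h),\partial_\alpha h\rangle
-\partial_\alpha\langle\varphi(h),\partial_th\rangle
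=\langle d\varphi(h),\partial_th\wedge\partial_\alpha h\rangle.
\end{equation*}
Integrate over $[0,T]\times[\varepsilon,1]$. The resulting identity involves
only $h$ and its first derivatives, so by $C^1$ approximation it holds for
$h=f$. It reads
\begin{equation*}
\begin{split}
S_\varepsilon(\varphi)={}&\int_\varepsilon^1\!\int_0^T
\langle d\varphi(f),\partial_tf\wedge\partial_\alpha f\rangle\,dt\,d\alpha
+S_1(\varphi)\\
&-\int_\varepsilon^1\langle\varphi(f),\partial_\alpha f\rangle(T,\alpha)\,d\alpha
+\int_\varepsilon^1\langle\varphi(f),\partial_\alpha f\rangle(0,\alpha)\,d\alpha.
\end{split}
\end{equation*}
By Step 1 all the integrands are integrable down to $\alpha=0$. The right-hand
side therefore tends to $\mathcal{T}(d\varphi)+R(\varphi)$ as
$\varepsilon\rightarrow0$, which proves b) and c).
\end{proof}

\begin{remark}
For $\psi=\sum_{i<j}\psi_{ij}\,dx^i\wedge dx^j$ and
$\varphi=\sum_i\varphi_i\,dx^i$, the definition of $\mathcal{T}$ reads
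\begin{align*}
\mathcal{T}(\psi)&=\int_A\sum_{i<j}\psi_{ij}(f)
\left(\partial_tf^i\,\partial_\alpha f^j-\partial_tf^j\,\partial_\alpha f^i\right)
dt\,d\alpha,\\
\mathcal{T}(d\varphi)&=\int_A\sum_{i,j}\partial_j\varphi_i(f)
\left(\partial_tf^j\,\partial_\alpha f^i-\partial_tf^i\,\partial_\alpha f^j\right)
dt\,d\alpha.
\end{align*}
The second expression is the one in \cite{FGGT}. The first is misprinted there
with the opposite sign.
\end{remark}

\begin{remark}
As observed in \cite{FGGT}, $S$ depends neither on the kernel nor on the
extension. Indeed, let $\hat{f}$ come from other choices, and apply the
identity of Step 2 on $[0,T]\times[0,1]$ to the affine homotopy
$h(t,s)=(1-s)f(t,\varepsilon)+s\hat{f}(t,\varepsilon)$. We have
$|\partial_th|\leq C\varepsilon^{\gamma-1}$ and
$|\partial_sh|\leq C\varepsilon^\gamma$. Hence
$|S_\varepsilon(\varphi)-\hat{S}_\varepsilon(\varphi)|\leq
C(\varepsilon^{2\gamma-1}+\varepsilon^\gamma)$, which tends to zero.
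\end{remark}

\begin{remark}
The proof of Theorem~\ref{main} uses only that $f$ is $C^1$, is bounded on
$A$, and satisfies (\ref{bound}) there. The map
$(t,\alpha)\mapsto(t,X_{t,\alpha})$ has the same properties, with $K+1$ in
place of $K$. So the argument also proves the $d+1$ dimensional variant in
\cite{FGGT}, where the forms may depend on time.
\end{remark}

\end{document}
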